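\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\sE{\mathcal{E}}
\newcommand\kbar{{\overline{k}}}
\newcommand\Ut{\widetilde{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large Density of rational points on elliptic surfaces\\ without Merel's theorem}\\
\bigskip

\begin{minipage}{5in}
\it Van Luijk proved that on a surface with two elliptic fibrations over a number field, one rational point outside a computable closed subset forces the rational points to be Zariski dense, uniformly in twists and in extensions of bounded degree. His proof rests on Merel's theorem, and his variant for extensions of arbitrary degree uses Faltings' theorem as well. We prove both statements without either theorem, by bounding the height of the points that are torsion for both fibrations. The ineffective constant in the second statement becomes explicit.
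\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Extending work of Logan, McKinnon, and van Luijk on diagonal quartics \cite{LMvL}, Swinnerton-Dyer obtained the following criterion in \cite{SD}.

\begin{theorem}\label{sd}
A smooth projective surface $V$ over $\QQ$ with two different elliptic fibrations has an explicitly computable closed subset $Z \subsetneq V$ such that $V(\QQ)$ is either contained in $Z$ or Zariski dense.
\end{theorem}

Van Luijk \cite{vL} showed that over any number field, a single set $Z$ serves for all extensions of bounded degree and for a whole class of twists. The strategy has two steps. A rational point $P$ determines a point $\chi_i(P)$ on the Jacobian of each of the two fibers through it, and one first shows that one of these has infinite order, so that its fiber has infinitely many rational points. One then repeats this at those points, for the other fibration. In \cite{vL} both steps come from Merel's uniform bound for torsion \cite{merel}, in the explicit form due to Oesterl\'e and Parent \cite{parent}. Given that bound the deduction is short, so nearly all of the difficulty lies in the bound. Even its new proof by Yap \cite{yap} requires a rank-zero quotient of $J_0(p)$, the formal immersion criterion, and a separate argument for prime powers.

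We show that no uniform torsion bound is needed. If both fibrations have nonconstant $j$-invariant, then outside a curve the points $P$ where $\chi_1(P)$ and $\chi_2(P)$ are {\em both} torsion have bounded height. For elliptic curves of bounded height, which include the fibers of a fibration with constant $j$-invariant, torsion is bounded by Northcott's theorem. The height bound is proved in full in Lemma \ref{many} and Proposition \ref{height}. Apart from basic complex analysis and basic facts on heights and elliptic curves, we use only Riemann-Roch for surfaces, the genus of $X_1(N)$, and Silverman's specialization theorem.

Several ideas are borrowed. The two-step strategy is that of \cite{LMvL,SD,vL}. Bogomolov and Tschinkel \cite[Remark 2.12]{BT} and Harris and Tschinkel \cite[Section 6]{HT} observed that specialization can replace Merel's theorem once a suitable curve with infinitely many rational points is available; this is our second step. Bounding heights by counting torsion points to produce a big divisor is Habegger's method \cite{hab}, developed in great generality by Dimitrov, Gao, and Habegger \cite{DGH}. Letting monodromy act separately on holomorphic and antiholomorphic variables is a device of Andr\'e, Corvaja, and Zannier \cite{ACZ}. Closest in spirit is the work of Corvaja, Tsimerman, and Zannier \cite{CTZ}, who study finite orbits of translations on surfaces with two elliptic fibrations by means of heights, Betti coordinates, and the monodromy of one fibration along a fiber of the other.

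\section{Setting and main theorems}

We work in the setting of \cite{vL}. Fix a number field $k \subset \kbar \subset \CC$ and a smooth, projective, geometrically integral surface $V$ over $k$ with elliptic fibrations $f_i \colon V \to C_i$ over $k$, for $i=1,2$. Sections and minimality are not required. The fibers of $f_1$ must not be algebraically equivalent to those of $f_2$, so each fibration is nonconstant on every smooth fiber of the other.

Fix also rational maps $\alpha_i \colon V \dashrightarrow V$ over $k$ with $f_i \circ \alpha_i = f_i$. We write $E_i(P)$ for the Jacobian of the fiber of $f_i$ through $P$ and put
$$
\chi_i(P) = (P) - (\alpha_i(P)) \in E_i(P).
$$
The one hypothesis on $\alpha_i$ is that $\chi_i$ is nonconstant on the generic fiber of $f_i$; call its degree $M_i$. The $j$-invariant of $E_i(P)$ defines a morphism $j_i \colon V \to \PP^1$ that factors through $C_i$. When it is nonconstant, $d_i$ denotes the degree of $C_i \to \PP^1$.

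\begin{definition}
A twist of $V$ is a surface $W$ with fibrations $g_i \colon W \to D_i$ and rational maps $\beta_i \colon W \dashrightarrow W$, all over $k$, together with isomorphisms $\varphi \colon W_\kbar \to V_\kbar$ and $\psi_i \colon (D_i)_\kbar \to (C_i)_\kbar$ satisfying $f_i \circ \varphi = \psi_i \circ g_i$ and $\alpha_i \circ \varphi = \varphi \circ \beta_i$ for $i=1,2$.
\end{definition}

We call an object {\em explicitly computable} if an algorithm produces it from equations for $V$, the $f_i$, and the $\alpha_i$, and from the integer $d$ where one is given. The main theorem is \cite[Theorem 2.2]{vL}.

\begin{theorem}\label{mainone}
Given $d \geq 1$, there is an explicitly computable closed subset $Z \subsetneq V$ with the following property. If $W$ is a twist of $V$ and $K \supset k$ is a field with $[K:\QQ] \leq d$, then $W(K)$ is either contained in $\varphi^{-1}(Z)$ or Zariski dense in $W$.
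\end{theorem}

Let $h$ be the absolute logarithmic height on $\PP^1(\kbar)$, and let $\nu(d,c)$ count the algebraic numbers of degree at most $d$ and height at most $c$. Bounding the coefficients of their minimal polynomials gives Northcott's theorem in the form $\nu(d,c) \leq d\,(2^{d+1}e^{cd}+1)^{d+1}$.

\begin{theorem}\label{maintwo}
If $j_1$ and $j_2$ are nonconstant, there is an explicitly computable closed subset $Z \subsetneq V$ with the following property. If $W$ is a twist of $V$ and $K \supset k$ is a number field of any degree $d$ over $\QQ$, then either $W(K)$ has at most $d\,\nu(d,d)^2$ points outside $\varphi^{-1}(Z)$, or it is Zariski dense in $W$.
\end{theorem}

\begin{remark}
Theorem \ref{maintwo} implies \cite[Theorem 2.3]{vL}, where the bound is $n \cdot \min(d_1M_1,d_2M_2)$ for an integer $n$ that depends on $K$ and is obtained ineffectively from Faltings' theorem. Our sets $Z$ differ from those of \cite{vL}, and we make no attempt to keep them small.
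\end{remark}

\section{Explicit subsets from heights}

We start with the elementary torsion bound. For $j \in \kbar \setminus \{0,1728\}$, the curve
$$
\sE_j \colon y^2 = x^3+sx+s, \qquad s = 27j/(6912-4j),
$$
has invariant $j$. Let $\sE_0$ and $\sE_{1728}$ be the curves $y^2=x^3+1$ and $y^2=x^3+x$.

\begin{lemma}\label{northcott}
There is a computable absolute constant $c_0 \in \ZZ_{>0}$ for which the following hold.
\begin{enumerate}
\item Every torsion point $R \in \sE_j(\kbar)$ satisfies $h(x(R)) \leq c_0(h(j)+1)$.
\item An elliptic curve with $h(j) \leq c$ over a number field of degree at most $d$ has at most $1+2\nu(6d,c_0(c+1))$ rational torsion points.
\end{enumerate}
\end{lemma}
\begin{proof}
The duplication formula and its resultant identities \cite[Sublemma VIII.4.3]{AEC} give $h(x(2R)) \geq 4h(x(R)) - 3c_0(h(j)+1)$ for a computable $c_0$. For (1), apply this to the multiple of $R$ whose $x$-coordinate has the largest height. The curve in (2) becomes isomorphic to $\sE_j$ over an extension of degree at most $6$, so (2) follows from (1).
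\end{proof}

Taking the generic point of $V$ as origin on its own fiber, we compute an equation $y^2=x^3+a_ix+b_i$ for $E_i$ over $k(V)$, and the coordinates of $\chi_i$. Fix a dense open subset $U \subset V$ that meets no singular fiber, on which the $\alpha_i$ are defined, and on which these formulas specialize to $E_i(P)$ and $\chi_i(P)$. If $j_i$ is nonconstant, we also require $j_i \neq 0,1728$ on $U$.

\begin{definition}
A point $P \in U$ is doubly torsion if $\chi_1(P)$ and $\chi_2(P)$ both have finite order. For an integer $B$, the set $T(B)$ consists of $V \setminus U$ and all $P \in U$ for which $\chi_1(P)$ or $\chi_2(P)$ has order at most $B$.
\end{definition}

Division polynomials show that $T(B)$ is closed and explicitly computable. It is not all of $V$, because $\chi_i$ is nonconstant on the generic fiber.

\begin{lemma}\label{many}
Suppose $j_1$ and $j_2$ are nonconstant. There is an $\varepsilon>0$ such that for all large $n$ the equations $n\chi_1(P)=0$ and $n\chi_2(P)=0$ have at least $\varepsilon n^4$ isolated common solutions in $U(\CC)$.
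\end{lemma}
\begin{proof}
On the universal cover $\Ut$ of $U(\CC)$ there are holomorphic maps $w_i=(\tau_i,z_i) \colon \Ut \to \HH \times \CC$, with $\HH$ the upper half plane, such that $E_i = \CC/(\ZZ+\ZZ\tau_i)$ and $z_i$ represents $\chi_i$. The function $\tau_i$ is nonconstant but constant along the fibers of $f_i$, while $z_i$ varies along a general fiber. Hence both $w_i$ are local isomorphisms on a dense open subset $\Omega \subset \Ut$.

We first find $Q,Q' \in \Ut$ with
\begin{equation}\label{loop}
w_1(Q)=w_1(Q') \qquad \text{and} \qquad w_2(Q) \neq w_2(Q').
\end{equation}
Let $F$ be a fiber of $f_1$ that meets $U$. On $F$ the function $j_2$ is nonconstant, so it has a pole. Choose a disc $\Delta \subset F$ around this pole whose punctured disc $\Delta^*$ lies in $U$. Every branch of $w_1$ is single-valued on $\Delta^*$, because $\chi_1$ extends to a morphism from $F$ to its Jacobian. No branch of $\tau_2$ is single-valued: as $\HH$ is isomorphic to a disc, such a branch would extend to a holomorphic map $\Delta \to \HH$, and $j_2$ would have no pole. So the ends of a lift of a loop around the puncture satisfy \eqref{loop}.

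Now write $z_i = p_i+q_i\tau_i$ with $p_i,q_i$ real. Our equations say that the Betti map
$$
(p_1,q_1,p_2,q_2) \colon \Ut \to \RR^4
$$
takes a value in $\frac1n\ZZ^4$. By the inverse function theorem, it is enough to find one point where its differential is invertible. Suppose there is none. For $P,Q \in \Ut$, consider the covector at $P$ given by
$$
\theta_i(P,Q) = \big(\tau_i(P)-\overline{\tau_i(Q)}\big)\,dz_i - \big(z_i(P)-\overline{z_i(Q)}\big)\,d\tau_i .
$$
We have $\theta_i(P,P) = (\tau_i-\overline{\tau_i})(dp_i+\tau_i\,dq_i)$, so $\theta_1(P,P)$ and $\theta_2(P,P)$ vanish on a common nonzero tangent vector. Thus $\theta_1 \wedge \theta_2$ vanishes on the diagonal of $\Ut \times \Ut$. It is holomorphic in $P$ and antiholomorphic in $Q$, so all its Taylor coefficients at a diagonal point are zero, and it vanishes identically.

Take $Q,Q'$ as in \eqref{loop} and any $P \in \Omega$. The covector $\theta_1(P,Q)=\theta_1(P,Q')$ is nonzero, since $\tau_1(P) \neq \overline{\tau_1(Q)}$. Both $\theta_2(P,Q)$ and $\theta_2(P,Q')$ are therefore multiples of it. Their linear dependence means that $w_2(P)$ lies on the complex line through the distinct points $\overline{w_2(Q)}$ and $\overline{w_2(Q')}$. This is absurd, as $w_2(\Omega)$ is open in $\CC^2$.
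\end{proof}

\begin{proposition}\label{height}
Suppose $j_1$ and $j_2$ are nonconstant. There are a closed subset $Y \subsetneq V$ and a constant $c$, both explicitly computable, such that $h(j_1(P))+h(j_2(P)) \leq c$ for every doubly torsion point $P \in U(\kbar)$ outside $Y$.
\end{proposition}
\begin{proof}
For $n \geq 1$, let $x_i \colon U \to \PP^1$ send $P$ to the $x$-coordinate of $n\chi_i(P)$ on $\sE_{j_i(P)}$. This is $a_i/b_i$ times its $x$-coordinate on our model of $E_i$, so $x_i$ is defined over $k$. Blow up $V$ outside $U$ to obtain a smooth projective surface $X$ on which $x_1$ and $x_2$ are morphisms, and consider the nef classes
$$
A = (x_1,x_2)^*\OO(1,1) \qquad \text{and} \qquad H=(j_1,j_2)^*\OO(1,1).
$$
The degree of $(x_1,x_2)$ is at least the number of isolated points above $(\infty,\infty)$, since the map is open at each of them. Lemma \ref{many} therefore gives $A^2 \geq 2\varepsilon n^4$ for large $n$. On the other hand, the division polynomials express $x(nR)$ on $\sE_j$ as a quotient of polynomials of total degree at most $n^2$ in $x(R)$ and $s$. So $x_i$ has degree $O(n^2)$ on a general fiber of either fibration, and $A \cdot H = O(n^2)$.

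Put $m=c_0+1$ and fix $n$ with $A^2 > 2m\,A\cdot H$. Then $D=A-mH$ satisfies $D^2>0$ and $D \cdot A>0$. For large $l$ we have $(K_X-lD)\cdot A<0$, hence $H^2(X,lD)=0$, and Riemann-Roch provides a nonzero section $\sigma$ of $lD$. Let $Y$ be the image in $V$ of its zero locus.

The section $\sigma$ yields a height inequality in the usual way; we recall how, to see that the constant is computable. Let $u_0,\ldots,u_3$ and $v_0,\ldots,v_3$ be the sections of $A$ and $H$ given by the Segre coordinates. The $u_r$ have no common zero, so the ring $\bigoplus_{t \geq 0} H^0(X,tA)$ is finite over $k[u_0,\ldots,u_3]$. Each $\sigma v_r^{lm}$ thus satisfies a monic homogeneous equation over $k[u_0,\ldots,u_3]$. At every place of $k(P)$, these equations bound $|\sigma(P)|\max_r|v_r(P)|^{lm}$ by $\max_r|u_r(P)|^{l}$ times a factor that can be read off from their coefficients and is almost always $1$. The product formula then gives a computable $c_1$ with
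$$
m\big(h(j_1(P))+h(j_2(P))\big) \leq h(x_1(P))+h(x_2(P))+c_1
$$
for all $P \in U(\kbar)$ outside $Y$. If $P$ is doubly torsion, then by Lemma \ref{northcott}(1) the right-hand side is at most $c_0\big(h(j_1(P))+h(j_2(P))+2\big)+c_1$. We may therefore take $c=2c_0+c_1$.

To compute $Y$ and $c$, try successive values of $n$, then of $l$, then of the degrees of the monic equations. Each trial is a finite computation, and we have shown that each search stops. In particular $\varepsilon$ need not be known.
\end{proof}

From here on $W$ denotes an arbitrary twist of $V$ and $K \subset \kbar$ a finite extension of $k$. We use $\varphi$ to regard $W(K)$ as a subset of $V(\kbar)$. For $P \in W(K) \cap U$, the pair $(E_i(P),\chi_i(P))$ has a model over $K$, namely the Jacobian of the fiber of $g_i$ through $P$ with the point $(P)-(\beta_i(P))$. Hence $j_i(P) \in K$. The fiber contains $P$, so it is isomorphic over $K$ to its Jacobian, and it has infinitely many $K$-points whenever $\chi_i(P)$ has infinite order.

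For the second step we need two classical facts. The curve $X_1(N)$ has genus at least $2$ when $N \geq 16$ \cite[p.~109]{ogg}. And if $F$ is a curve over a number field $L$ and $E$ is an elliptic curve over $L(F)$ with nonconstant $j$-invariant, then specialization is injective on $E(L(F))$ at all but finitely many points of $F(L)$ \cite[Theorem III.11.4]{ATAEC}.

\begin{lemma}\label{spread}
Let $B \geq 15$. For each $i$ with $j_i$ constant, assume that $B$ bounds the number of $K$-rational torsion points on every elliptic curve over $K$ with invariant $j_i$. If some $P \in W(K)$ outside $T(B)$ is not doubly torsion, then $W(K)$ is Zariski dense.
\end{lemma}
\begin{proof}
By symmetry we may suppose $\chi_1(P)$ has infinite order, so the fiber $F$ of $g_1$ through $P$ has infinitely many $K$-points. We claim that $\chi_2(Q)$ has infinite order for all but finitely many $Q \in F(K)$. As $g_2$ is nonconstant on $F$, this gives infinitely many smooth fibers of $g_2$ with infinitely many $K$-points each, and density follows.

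If $j_2$ is constant, the claim holds because $F \cap T(B)$ is finite. Otherwise $E_2$ restricts to an elliptic curve with nonconstant $j$-invariant over $K(F)$, and $\chi_2$ to a point on it. If this point had finite order $N$, then $N>15$ because $P \notin T(B)$, and the genus-one curve $F$ would map onto $X_1(N)$, which is impossible. So the point has infinite order, and the claim follows by specialization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainone}]
If $j_1$ and $j_2$ are nonconstant, take $Y$ and $c$ from Proposition \ref{height}. Otherwise take $Y=\emptyset$ and let $c$ bound the height of each constant $j_i$. Choose $B \geq 15$ at least as large as the bound of Lemma \ref{northcott}(2), and set
$$
Z = Y \cup T(B).
$$
Suppose $[K:\QQ]\leq d$ and $P \in W(K)$ lies outside $Z$. If $P$ were doubly torsion, we would have $h(j_i(P)) \leq c$ for some $i$. Then $\chi_i(P)$ would have order at most $B$, contrary to $P \notin T(B)$. Hence Lemma \ref{spread} applies.
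\end{proof}

\begin{proof}[Proof of Theorem \ref{maintwo}]
On $U$ the map $(j_1,j_2)$ takes each value at most $\delta = d_1d_2(F_1 \cdot F_2)$ times, where $F_i$ is a fiber of $f_i$. With $Y$ and $c$ as in Proposition \ref{height}, choose an integer $d_0 \geq \max(c,\delta)$. Let $Z \supset Y \cup T(15)$ be the set just constructed for degree $d_0$.

Suppose $W(K)$ is not dense and put $d=[K:\QQ]$. If $d \leq d_0$, then $W(K)$ has no point outside $Z$. If $d>d_0$, then every $P \in W(K)$ outside $Z$ is doubly torsion, by Lemma \ref{spread} with $B=15$. So $j_1(P)$ and $j_2(P)$ are elements of $K$ of height at most $c \leq d$, which leaves at most $\delta\,\nu(d,d)^2 \leq d\,\nu(d,d)^2$ possibilities for $P$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{ACZ} Y. Andr\'e, P. Corvaja, and U. Zannier. The Betti map associated to a section of an abelian scheme (with an appendix by Z. Gao). {\em Invent. Math.}, 222:161--202, 2020.

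\bibitem{BT} F. Bogomolov and Yu. Tschinkel. Density of rational points on Enriques surfaces. {\em Math. Res. Lett.}, 5:623--628, 1998. arXiv:math/9810052.

\bibitem{CTZ} P. Corvaja, J. Tsimerman, and U. Zannier. Finite orbits in surfaces with a double elliptic fibration and torsion values of sections. arXiv:2302.00859, 2023.

\bibitem{DGH} V. Dimitrov, Z. Gao, and P. Habegger. Uniformity in Mordell-Lang for curves. {\em Ann. of Math. (2)}, 194:237--298, 2021.

\bibitem{hab} P. Habegger. Special points on fibered powers of elliptic surfaces. {\em J. Reine Angew. Math.}, 685:143--179, 2013.

\bibitem{HT} J. Harris and Yu. Tschinkel. Rational points on quartics. {\em Duke Math. J.}, 104:477--500, 2000. arXiv:math/9809015.

\bibitem{LMvL} A. Logan, D. McKinnon, and R. van Luijk. Density of rational points on diagonal quartic surfaces. {\em Algebra Number Theory}, 4:1--20, 2010.

\bibitem{vL} R. van Luijk. Density of rational points on elliptic surfaces. arXiv:1009.4306, 2010.

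\bibitem{merel} L. Merel. Bornes pour la torsion des courbes elliptiques sur les corps de nombres. {\em Invent. Math.}, 124:437--449, 1996.

\bibitem{ogg} A. P. Ogg. Rational points of finite order on elliptic curves. {\em Invent. Math.}, 12:105--111, 1971.

\bibitem{parent} P. Parent. Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres. {\em J. Reine Angew. Math.}, 506:85--116, 1999.

\bibitem{ATAEC} J. H. Silverman. {\em Advanced topics in the arithmetic of elliptic curves}. Graduate Texts in Mathematics 151. Springer, 1994.

\bibitem{AEC} J. H. Silverman. {\em The arithmetic of elliptic curves}, second edition. Graduate Texts in Mathematics 106. Springer, 2009.

\bibitem{SD} P. Swinnerton-Dyer. Density of rational points on certain surfaces. {\em Algebra Number Theory}, 7:835--851, 2013.

\bibitem{yap} J. W. Yap. A new proof of Merel's uniform boundedness theorem. arXiv:2611.39721, 2026.

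\end{thebibliography}

\end{document}
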